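\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nn}[1]{(\ref{#1})}

\begin{document}

\title{Essential projective flows on curved three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flow of projective transformations is essential if it preserves no connection in the projective class. The analogue of the Ferrand--Obata theorem would assert that a compact projective manifold with an essential flow is flat. We show that this fails in dimension three. For every finite $k$ there is a curved projective structure of class $C^k$ on $\bS^2\times\bS^1$ with a real analytic essential flow. On the solid torus there is a $C^\infty$ example with totally geodesic boundary and with Weyl curvature non-zero at every interior point. These flows preserve no continuous linear connection of any kind. We also prove that the closed examples cannot be smoothed: their flows preserve only one projective structure of class $C^{k+3}$, and this is flat. The case of $C^\infty$ structures on closed three-manifolds is left open.
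\end{abstract}

\maketitle

\section{Introduction}

Two torsion-free connections are said to be projectively equivalent if they have the same unparametrised geodesics. An equivalence class $[\nabla]$ is a {\em projective structure}. It is {\em flat} if there are local coordinates in which its geodesics are straight lines, and otherwise we shall call it {\em curved}. A flow which preserves one of the connections in $[\nabla]$ certainly preserves $[\nabla]$. The remaining flows of projective transformations are termed {\em essential} (as in, for example, \cite{CM,Ma}). The standard sphere carries many of these.

In Riemannian conformal geometry the theorem of Ferrand and Obata \cite{Fer,Ob} states that the round sphere is the only closed manifold with an essential group of transformations. This is a model case for the expectation of D'Ambra and Gromov \cite{DG} that rigid geometric structures with large automorphism groups are very special; see \cite{Mel} for a survey. Its projective counterpart is the following question.

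\smallskip
\noindent{\em Is a compact projective manifold which admits an essential flow necessarily flat?}
\smallskip

There is considerable evidence for a positive answer. On closed manifolds it holds if $[\nabla]$ contains the Levi-Civita connection of a Riemannian metric, by Matveev's proof of the projective Lichnerowicz--Obata conjecture \cite{Mat}, and there is a corresponding theorem for Lorentzian metrics \cite{BMR}. Without any metric, Nagano and Ochiai \cite{NO} showed that a non-trivial projective vector field with vanishing 1-jet at a point forces flatness near that point; see also \cite{CM,MN}. Non-linearisable zeros are treated, for metrisable structures, in \cite{Ma}.

In the other direction, Frances \cite{Fr} found curved closed conformal manifolds with essential flows in signatures $(p,q)$ with $p,q\geq 2$, and there are CR analogues \cite{CCM}. Erickson \cite{Er} and Aldape \cite{Al} have extended such constructions to parabolic geometries of real rank at least three, and this includes projective three-manifolds. These examples are compact quotients of homogeneous models on which the flow acts linearly. As we read them, the property obtained is the absence of an invariant scale, which in the projective case means an invariant volume density. This is weaker than the condition above, since such a flow may still be affine for a connection in the class; see the Remark in Section \ref{ess}. To our knowledge no compact curved three-dimensional example of an essential flow was known, in any regularity.

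Here we construct such examples. We say that a projective structure on a smooth manifold is of class $C^k$ if it contains a connection whose Christoffel symbols are $C^k$. The first main result is the following.

\begin{theorem}\label{main}
For each integer $k\geq 1$ there are a real analytic manifold $M$ diffeomorphic to $\bS^2\times\bS^1$, a real analytic flow $\phi^t$ on $M$, and a $\phi^t$-invariant projective structure of class $C^k$, with the following properties.\\
$\bullet$ The structure is real analytic off an embedded torus $\Sigma$. Its Weyl curvature is nowhere zero on an open solid torus bounded by $\Sigma$, and is zero elsewhere.\\
$\bullet$ For $t\neq 0$ the diffeomorphism $\phi^t$ preserves no continuous linear connection on $TM$. In particular the flow is essential.
\end{theorem}

\noindent Thus no fixed finite degree of differentiability suffices for a projective Ferrand--Obata theorem in dimension three. If a totally geodesic boundary is allowed then there is no loss of regularity at all, and also no flat open set.

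\begin{theorem}\label{bdy}
The solid torus $D^2\times\bS^1$ carries a projective structure, $C^\infty$ up to the boundary, and a real analytic flow $\phi^t$ of projective transformations, with the following properties.\\
$\bullet$ The boundary is totally geodesic, and the Weyl curvature is non-zero at every interior point.\\
$\bullet$ For $t\neq 0$ the diffeomorphism $\phi^t$ preserves no linear connection which is continuous up to the boundary.
\end{theorem}

These results fall short of deciding the question for $C^\infty$ structures on closed three-manifolds. The loss of derivatives in Theorem \ref{main} is not an artefact of the formulae we use, as the next result shows.

\begin{theorem}\label{rigid}
Let $(M,\phi^t)$ be as constructed for Theorem \ref{main}. Then $\phi^t$ preserves exactly one projective structure of class $C^{k+3}$, and this is flat.
\end{theorem}

The idea behind the construction is as follows. An affine chart of the projective sphere provides a preferred connection, which is singular along the plane at infinity of the chart. A flow by diagonal matrices preserves four such connections. If its orbits link all four of the singular planes, inside a compact quotient, then there is no invariant connection at all. On the other hand, a curved invariant deformation may be written down in a single chart, provided the eigenvalues are in resonance. We build a closed manifold in which one part is seen by a single chart, while another part meets all four planes. The two parts are joined along a torus where the deformation vanishes to high order.

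Several ingredients are borrowed. The local curved models are of the type introduced by Egorov \cite{Eg}, see also \cite{KT}. The use of a resonance to pass such a model to a compact quotient follows Frances \cite{Fr} and Erickson \cite{Er}. Assembling closed flat projective manifolds from orthants, glued along coordinate planes, is an idea of Benoist \cite{Ben}.

Section \ref{prel} reduces the problem to statements about tensors and 1-forms on cones in $\R^4$. Theorems \ref{main}, \ref{bdy} and \ref{rigid} are then proved in Sections \ref{closed}, \ref{solid} and \ref{rig} respectively.

\section{Projective structures and invariant connections}\label{prel}

Recall that torsion-free connections are projectively equivalent if and only if they are related by
\begin{equation}\label{ptrans}
\widehat\nabla_XY=\nabla_XY+\Upsilon(X)Y+\Upsilon(Y)X
\end{equation}
for some 1-form $\Upsilon$. The projective Weyl tensor $W$ is the totally trace-free part of the curvature $R$. It is unchanged by \nn{ptrans} and it vanishes for flat structures. We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. One curvature calculation will serve for all the examples.

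\begin{lemma}\label{curv}
In coordinates $(x,y,u)$, let $\nabla$ be the connection whose only non-zero Christoffel symbol is $\Gamma^x_{uu}=f(u)\,y$, where $f$ is $C^1$. Then $W$ is non-zero exactly where $f$ is non-zero.
\end{lemma}
\noindent{\bf Proof:} The fields $\partial_x$ and $\partial_y$ are parallel, so they are annihilated by the curvature. From $\nabla_{\partial_u}\partial_u=f(u)y\,\partial_x$ and $\nabla_{\partial_x}\partial_u=\nabla_{\partial_y}\partial_u=0$ we obtain
$$
R(\partial_y,\partial_u)\partial_u=f(u)\,\partial_x,\qquad
R(\partial_x,\partial_u)\partial_u=R(\partial_x,\partial_y)\partial_u=0 .
$$
All traces of this tensor vanish, and so $W=R$. \quad $\Box$

\subsection{Quotients of cones and their deformations}\label{cones}

We write $(x,y,z,w)$ for the coordinates on $\R^4$ and $E$ for the Euler vector field. The sphere of rays $\bS^3=(\R^4\setminus\{0\})/\R_+$ has a flat projective structure which is preserved by $GL(4,\R)$. For each non-zero linear form $\ell$, the hemisphere $\ell>0$ is identified with the affine space $\ell=1$, and the affine connection of that space represents the structure. We refer to this as the chart $\ell=1$. Throughout,
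\begin{equation}\label{phi}
\phi^t:=\diag(e^t,e^t,1,1).
\end{equation}

Our manifolds arise from the following data. We have a dilation invariant set $U\subset\R^4\setminus\{0\}$, which is open either in $\R^4$ or in the half space $z\geq 0$, and we put $\Omega:=U/\R_+$. We also have a one-parameter subgroup $\eta^s$ of $GL(4,\R)$ which commutes with $\phi^t$. Both groups preserve $U$, and $\eta^1$ generates a free and proper action of $\Z$ on $\Omega$. Then
$$
M:=\Omega/\langle\eta^1\rangle
$$
is a real analytic manifold, possibly with boundary. It inherits a flat projective structure and a flow of projective transformations, which we again denote by $\phi^t$. Using a partition of unity we fix a smooth connection $\nabla^0$ on $M$ representing this structure.

Suppose that $\Pi$ is a section of $S^2T^*\Omega\otimes T\Omega$ which is invariant under $\eta^1$ and every $\phi^t$. Then $\Pi$ descends to $M$, and $\nabla^0+\Pi$ is a torsion-free connection. Its pull-back by $\phi^t$ is $(\phi^t)^*\nabla^0+\Pi$, and $(\phi^t)^*\nabla^0$ is related to $\nabla^0$ as in \nn{ptrans}. Thus
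\begin{equation}\label{deform}
\mbox{the projective structure $[\nabla^0+\Pi]$ is preserved by $\phi^t$.}
\end{equation}
In an affine chart this structure is represented by the connection whose Christoffel symbols are the components of $\Pi$.

\subsection{An obstruction to invariant connections}

Let $G\subset GL(4,\R)$ be the abelian group generated by the positive dilations and all the $\eta^s$ and $\phi^t$. The following does not involve any projective structure on $M$.

\begin{proposition}\label{alpha}
Suppose that, for some $t_0\neq 0$, the map $\phi^{t_0}$ preserves a continuous linear connection on $TM$. Then there is a continuous $G$-invariant 1-form $\alpha$ on $U$ with $\alpha(E)=1$.
\end{proposition}
\noindent{\bf Proof:} Let $\cD\to\Omega$ be the principal $\R_+$-bundle of positive volume densities. The connection lifts to $T\Omega$, and so induces a continuous principal connection form $\omega$ on $\cD$. This is invariant under $\R_+$, and under the natural actions of $\eta^1$ and $\phi^{t_0}$.

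A point $p\in U$ identifies $T_{[p]}\Omega$ with $\R^4/\R p$. So $|\det(p,\cdot,\cdot,\cdot)|$ defines an element $\mu(p)$ of $\cD$ over $[p]$. For $\lambda>0$, and for $g\in GL(4,\R)$ preserving $U$, we have
$$
\mu(\lambda p)=\lambda^4\mu(p),\qquad \mu(gp)=|\det g|\;g_*\mu(p).
$$
Multiplication by the constant $|\det g|$ preserves $\omega$. It follows that $\alpha_0:=\frac14\mu^*\omega$ satisfies $\alpha_0(E)=1$, and is invariant under the dilations, $\eta^1$ and $\phi^{t_0}$. Now set
$$
\alpha:=\frac1{t_0}\int_0^{t_0}\!\!\int_0^1(\eta^s\phi^t)^*\alpha_0\,ds\,dt .
$$
The integrand is periodic in $s$ and in $t$, and so $\alpha$ is $G$-invariant. Linear maps preserve $E$, whence $\alpha(E)=1$. \quad $\Box$

\medskip

Given such a form and a $4\times4$ matrix $B$, we write $\alpha_B(p):=\alpha_p(Bp)$. Let $e_x,e_y,e_z,e_w$ be the projections onto the coordinate axes. Then $\alpha(E)=1$ reads
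\begin{equation}\label{sum}
\alpha_{e_x}+\alpha_{e_y}+\alpha_{e_z}+\alpha_{e_w}=1 .
\end{equation}

\begin{lemma}\label{limit}
Let $\alpha$ be as in Proposition \ref{alpha}, and suppose that $B$ commutes with $G$. If the closure in $U$ of the orbit $Gp$ contains a point $q$ with $Bq=0$, then $\alpha_B(p)=0$.
\end{lemma}
\noindent{\bf Proof:} For $g\in G$ we have $\alpha_B(gp)=\alpha_{gp}(gBp)=\alpha_B(p)$. Since $\alpha_B$ is continuous, $\alpha_B(p)=\alpha_B(q)=0$. \quad $\Box$

\section{The closed examples}\label{closed}

In this section $m:=k+1$, and
\begin{equation}\label{eta}
\eta^s:=\diag\big(e^{(m+4)s},\,e^{2s},\,e^{s},\,1\big).
\end{equation}

\subsection{The flat model}

Let us write $z_\pm:=\max(\pm z,0)$ and define
\begin{equation}\label{U}
U:=\{\,x^2+y^2+z_+^2>0\ \mbox{ and }\ z_-^2+w^2>0\,\}.
\end{equation}
This is an open cone, and it is preserved by every positive diagonal matrix. Explicitly, a point with $z\geq0$ lies in $U$ if and only if $w\neq0$ and $(x,y,z)\neq0$. A point with $z\leq 0$ lies in $U$ if and only if $(x,y)\neq0$ and $(z,w)\neq0$. So the plane $w=0$ is met only where $z<0$.

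\begin{proposition}\label{model}
The group generated by $\eta^1$ acts freely and properly on $\Omega=U/\R_+$, and the quotient $M$ is diffeomorphic to $\bS^2\times\bS^1$.
\end{proposition}
\noindent{\bf Proof:} Consider the positive $C^1$ function on $\Omega$ given by
$$
\rho:=\frac{x^2+y^2+z_+^2}{z_-^2+w^2}.
$$
We differentiate along the flow $\eta^s$. Where $z\geq0$ the logarithmic derivative of the numerator is at least $2$, and the denominator is constant. Where $z\leq0$ the logarithmic derivative of the numerator is at least $4$, and that of the denominator is at most $2$. In either case
$$
\frac{d}{ds}\log\rho(\eta^sp)\geq2 .
$$
Thus each orbit meets the $C^1$ surface $N:=\{\rho=1\}$ exactly once, and does so transversally. Hence $(p,s)\mapsto\eta^sp$ is a $C^1$ diffeomorphism from $N\times\R$ to $\Omega$, under which $\eta^1$ becomes the unit translation of $\R$. This gives the first claim, and shows that $M$ is $C^1$ diffeomorphic to $N\times\bS^1$.

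To identify $N$, we normalise rays by $z_-^2+w^2=1$. The part of $N$ with $z\geq0$ consists of two copies ($w=\pm1$) of the hemisphere $x^2+y^2+z^2=1$, $z\geq0$. The part with $z\leq0$ is the product of the circle $x^2+y^2=1$ with the semicircle $z^2+w^2=1$, $z\leq0$. This annulus joins the boundaries of the two hemispheres, and so $N$ is a 2-sphere. Finally, smooth manifolds which are $C^1$ diffeomorphic are diffeomorphic. \quad $\Box$

\subsection{Introducing curvature}

The chart $w=1$ identifies $\Omega\cap\{w>0\}$ with an open subset of $\R^3$, with coordinates $(x,y,z)$. We define
\begin{equation}\label{Pi}
\Pi:=z_+^m\,y\;dz\otimes dz\otimes\partial_x\quad\mbox{in the chart } w=1,
\end{equation}
and $\Pi:=0$ on $\Omega\cap\{w\leq0\}$. Let $\Sigma\subset M$ be the image of $\Omega\cap\{z=0,\ w>0\}$. It is the quotient of $\R^2\setminus\{0\}$ by $\diag(e^{m+4},e^2)$, and so is a torus.

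\begin{proposition}\label{curved}
The class $[\nabla^0+\Pi]$ is a $\phi^t$-invariant projective structure of class $C^k$ on $M$, and it is real analytic off $\Sigma$. Its Weyl curvature is non-zero exactly on the image of $\{z>0,\ w>0\}$, and this is an open solid torus bounded by $\Sigma$.
\end{proposition}
\noindent{\bf Proof:} By \nn{U}, a point of $\Omega$ with $w=0$ has $z<0$. Thus $\Pi$ vanishes identically near every point of $\Omega$ with $w\leq0$. In the chart $w=1$ the coefficient $z_+^my$ is of class $C^{m-1}=C^k$, and is analytic off $z=0$. This gives the statements on regularity.

In the same chart $\phi^t$ and $\eta^s$ act by the first three entries of \nn{phi} and \nn{eta}. Pulling back by $\phi^t$ multiplies $y$ by $e^t$ and $\partial_x$ by $e^{-t}$, and fixes $z$. Pulling back by $\eta^s$ multiplies $\Pi$ by
$$
e^{ms}\,e^{2s}\,e^{2s}\,e^{-(m+4)s}=1 .
$$
So $\Pi$ is invariant under both groups, and \nn{deform} applies.

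By Lemma \ref{curv}, with $u=z$ and $f=z_+^m$, the Weyl curvature is non-zero exactly where $z>0$ and $w>0$. The surface $N$ meets this set in an open hemisphere, whose boundary lies in $\{z=0,\ w>0\}$. So the last claim follows from the proof of Proposition \ref{model}. \quad $\Box$

\subsection{The flow is essential}\label{ess}

We now use the part of $M$ where $z<0$.

\medskip

\noindent{\bf Proof of Theorem \ref{main}:} In view of Propositions \ref{model} and \ref{curved}, only the last statement remains. Suppose that $\phi^{t_0}$, with $t_0\neq0$, preserves a continuous connection, and let $\alpha$ be the form given by Proposition \ref{alpha}. The group $G$ is diagonal, so it commutes with the four coordinate projections. It contains the one-parameter subgroups
\begin{equation}\label{gh}
\begin{aligned}
g^s&:=\eta^s\phi^{-2s}=\diag\big(e^{(m+2)s},\,1,\,e^s,\,1\big),\\
h^s&:=e^{-s}\eta^s\phi^{-(m+3)s}=\diag\big(1,\,e^{-(m+2)s},\,1,\,e^{-s}\big).
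\end{aligned}
\end{equation}
Take $p=(1,1,-1,1)\in U$. Then
$$
\lim_{s\to-\infty}g^sp=(0,1,0,1),\qquad\lim_{s\to+\infty}h^sp=(1,0,-1,0),
$$
and by \nn{U} both limits lie in $U$. Applied to the first limit, Lemma \ref{limit} gives $\alpha_{e_x}(p)=\alpha_{e_z}(p)=0$. Applied to the second it gives $\alpha_{e_y}(p)=\alpha_{e_w}(p)=0$. This contradicts \nn{sum}. \quad $\Box$

\medskip

\noindent{\bf Remark:} It is instructive to compare $M$ with the Hopf manifold $(\R^3\setminus\{0\})/\langle\eta^1\rangle$ formed from the chart $w=1$ alone. This carries the analytic curved connection with $\Gamma^x_{zz}=z^my$. There the flow $\phi^t$ preserves no volume density, since it contracts a neighbourhood of the circle $x=y=0$ as $t\to-\infty$. Nevertheless it preserves the connection, so it is not essential. The manifold $M$ retains only the half $z\geq0$ of this Hopf manifold, and continues it across $\Sigma$ by a flat piece which reaches beyond the plane $w=0$.

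\section{Smooth examples with boundary}\label{solid}

The order of vanishing of \nn{Pi} along $\Sigma$ is determined by the eigenvalues of $\eta^1$. To obtain vanishing to infinite order we replace the last two eigenvalues by a Jordan block. In this section only, we take
\begin{equation}\label{eta2}
\eta^s(x,y,z,w):=(e^{2s}x,\ e^sy,\ z,\ w-sz)
\end{equation}
and
$$
U:=\{z>0\}\cup\{z=0,\ w>0,\ (x,y)\neq0\}.
$$
The group $\eta^s$ commutes with $\phi^t$. The cone $U$ is open in the half space $z\geq0$, and it is preserved by both groups.

\begin{lemma}\label{model2}
The group generated by $\eta^1$ acts freely and properly on $\Omega=U/\R_+$, and the quotient $M$ is diffeomorphic to $D^2\times\bS^1$.
\end{lemma}
\noindent{\bf Proof:} On $U$ we have $r:=(x^2+y^2+z^2)^{1/2}>0$, so $F:=w/r$ is a smooth function on $\Omega$. Along the flow $\eta^s$,
$$
\frac{dF}{ds}=-\frac zr-F\,\frac{2x^2+y^2}{r^2},
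$$
and this is negative where $F=1$. On an orbit with $z>0$ we have $F\to+\infty$ as $s\to-\infty$, while $F<0$ for large positive $s$. On an orbit with $z=0$ the function $F$ decreases from $+\infty$ to $0$. So every orbit meets $D:=\{F=1\}$ exactly once, and transversally. In the chart $w=1$ the set $D$ is the closed hemisphere $x^2+y^2+z^2=1$, $z\geq0$, and its boundary is its intersection with $\partial\Omega$. The flow is tangent to $\partial\Omega$. Hence it identifies $\Omega$ with $D\times\R$, and $M$ with $D\times\bS^1$. \quad $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{bdy}:} The interior of $\Omega$ is the chart $z=1$. We denote its coordinates by $(x,y,u)$, where $u=w/z$, and define
$$
\Pi:=e^{-u}\,y\;du\otimes du\otimes\partial_x .
$$
In this chart $\phi^t(x,y,u)=(e^tx,e^ty,u)$ and $\eta^s(x,y,u)=(e^{2s}x,e^sy,u-s)$. Both maps preserve $\Pi$.

The boundary of $\Omega$ is contained in the chart $w=1$, whose coordinates are $(X,Y,Z)=(x/u,\,y/u,\,1/u)$. We have
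$$
y=Y/Z,\qquad du=-Z^{-2}dZ,\qquad\partial_x=Z\partial_X,
$$
and so
$$
\Pi=Z^{-4}e^{-1/Z}\,Y\;dZ\otimes dZ\otimes\partial_X .
$$
Thus $\Pi$ extends smoothly to the boundary $Z=0$, and vanishes there to infinite order. By \nn{deform}, $[\nabla^0+\Pi]$ is a $C^\infty$ projective structure on $M$ which is preserved by $\phi^t$. The boundary is totally geodesic, since it lies in a plane along which $\Pi=0$. By Lemma \ref{curv}, with $f=e^{-u}$, the Weyl curvature is non-zero throughout the interior.

Now suppose that $\phi^{t_0}$, with $t_0\neq0$, preserves a continuous connection, and let $\alpha$ be given by Proposition \ref{alpha}. The projection $e_y$ commutes with $G$. If $z>0$ then $\phi^t(x,y,z,w)$ tends to $(0,0,z,w)\in U$ as $t\to-\infty$. So by Lemma \ref{limit} the function $\alpha_{e_y}$ vanishes on the interior of $U$, and hence on all of $U$. At the boundary point $q=(0,1,0,1)$ this says that $\alpha_q(\partial_y)=0$.

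On the other hand $q$ is fixed by the elements
$$
\eta^s\phi^{-s}:(x,y,z,w)\mapsto(e^sx,\ y,\ z,\ w-sz)
$$
of $G$, and these send $\partial_z$ to $\partial_z-s\partial_w$. The covector $\alpha_q$ is invariant under them, whence $\alpha_q(\partial_w)=0$. But $E=\partial_y+\partial_w$ at $q$, so this contradicts $\alpha(E)=1$. \quad $\Box$

\medskip

\noindent{\bf Remark:} It is tempting to double this example. However, in the coordinate $Z$ transverse to the boundary, $\eta^1$ acts by $Z\mapsto Z/(1-Z)$. This does not commute with $Z\mapsto-Z$, so reflection in the boundary plane does not induce a projective structure on the double.

\section{Rigidity in higher regularity}\label{rig}

We return to the manifold $M$ of Section \ref{closed}, with $\eta^s$ and $U$ given by \nn{eta} and \nn{U}. Note that $k+3=m+2$. The proof of Theorem \ref{rigid} has two steps. First, the usual resonance argument for contractions shows that an invariant tensor is rational. Then we use that the relevant bundle on $\CP^3$ has no holomorphic sections. The latter fact is standard, and we include its short proof.

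\begin{lemma}\label{nosec}
Every holomorphic section $P$ of $S^2T^*\otimes T$ over $\CP^3$ is zero.
\end{lemma}
\noindent{\bf Proof:} Along a projective line $L$ we have $TL=\cO(2)$ and $T|_L=\cO(2)\oplus\cO(1)\oplus\cO(1)$. So the restriction of $P$ to $TL\otimes TL$ is a section of $\cO(-2)\oplus\cO(-3)\oplus\cO(-3)$, and it vanishes. Every tangent vector $\xi$ is tangent to some line, so $P(\xi,\xi)=0$ for all $\xi$. Since $P$ is symmetric it is zero. \quad $\Box$

\medskip

Let $V$ be one of the four connected components of $\{yw\neq0\}$ in $\bS^3$. By \nn{U} we have $V\subset\Omega$. In the chart $w=1$ or $-w=1$, as appropriate, $V$ is a half space bounded by $y=0$.

\begin{lemma}\label{laurent}
Let $P$ be a $C^{m+2}$ section of $S^2T^*\Omega\otimes T\Omega$ which is invariant under $\eta^1$ and every $\phi^t$. Then on $V$ each component of $P$, in the coordinates $(x,y,z)$, is a polynomial in $x$, $z$, $y$ and $y^{-1}$.
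\end{lemma}
\noindent{\bf Proof:} The tensor $P$ is invariant under the integer powers of the map $g^1=\eta^1\phi^{-2}$ of \nn{gh}. This assigns the weights $m+2$, $0$, $1$ to $x$, $y$, $z$ respectively. So each component $f$ of $P$ satisfies
\begin{equation}\label{hom}
f(x,y,z)=\lambda^{-d}f(\lambda^{m+2}x,\,y,\,\lambda z),\qquad\lambda=e^{-j},\quad j\in\Z .
\end{equation}
Here $d$ is the weight of the upper index minus the weights of the two lower indices. Thus $d$ is an integer and $d\leq m+2$.

If $d<0$ then letting $\lambda\to0$ in \nn{hom} gives $f=0$. If $d\geq0$ we apply Taylor's theorem in $(x,z)$, to order $d$, at the point $(0,y,0)$. For fixed $(x,y,z)$ this gives
$$
f(\lambda^{m+2}x,y,\lambda z)=\sum_{a+b\leq d}c_{ab}(y)\,\lambda^{(m+2)a+b}x^az^b+o(\lambda^d)
\qquad\mbox{as }\lambda\to0 .
$$
By \nn{hom} the left hand side is $\lambda^df(x,y,z)$ along a sequence of $\lambda$ tending to zero. Comparing powers of $\lambda$ we find
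$$
f(x,y,z)=\sum_{(m+2)a+b=d}c_{ab}(y)\,x^az^b .
$$
Finally, invariance under $\phi^t$ gives $f(e^tx,e^ty,z)=e^{d't}f(x,y,z)$ for some integer $d'$. So, on the half line concerned, $c_{ab}(y)$ is a constant multiple of $y^{d'-a}$. \quad $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{rigid}:} The flat structure $[\nabla^0]$ is invariant. Let $\nabla'$ be a torsion-free connection of class $C^{m+2}$ such that $[\nabla']$ is preserved by $\phi^t$, and let $P$ be the trace-free part of the tensor $\nabla'-\nabla^0$. By \nn{ptrans}, $P$ depends only on the two projective classes, and it vanishes if and only if they agree. In particular $P$ is $\phi^t$-invariant, and its lift to $\Omega$ satisfies the hypotheses of Lemma \ref{laurent}.

It follows that on $V$ the tensor $P$ is the restriction of a rational section $\widehat P$ of $S^2T^*\otimes T$ over $\CP^3$, and that $\widehat P$ is holomorphic off the planes $y=0$ and $w=0$. We claim that it has no pole along either plane.

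By \nn{U}, the cone $U$ contains every point with $z<0$ and $x\neq0$. So the closure of $V$ in $\Omega$ contains a non-empty open subset of the real plane $y=0$, and also one of the real plane $w=0$. Near these subsets $P$ is continuous, and hence locally bounded. Suppose that $\widehat P$ had a pole along one of the two planes. Its leading coefficient would be a non-zero rational tensor on that plane, and so could not vanish identically on an open set of real points. Then $P$ would be unbounded on approaching such a point from within $V$. This proves the claim.

Thus $\widehat P$ is holomorphic on $\CP^3$, and by Lemma \ref{nosec} it is zero. The union of the four sets $V$ is dense in $\Omega$. We conclude that $P=0$, that is $[\nabla']=[\nabla^0]$. \quad $\Box$

\end{document}
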